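# A complete logic for bisimilarity of countably branching Markov processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sánchez Terraf proved that no countable logic with measurable semantics characterizes bisimilarity of countably branching nondeterministic labelled Markov processes. We solve the logical characterization problem for all such processes with a Borel transition relation. No one-step modal logic with Borel semantics and operators of countable arity works, however many formulas it has. In particular, event and state bisimilarity differ. However, infinitary Larsen–Skou logic with a quantifier over schedulers characterizes bisimilarity, and it defines exactly the bisimulation-invariant Borel sets. We also show that bisimilarity is analytic, has Borel classes, and reduces to the orbit relation of a Polish group. It is complete analytic already for processes that stop after three steps. Along the way we prove Jaffe's conjecture on equivalence couplings.

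## 1. Introduction

### 1.1 Setting

Fix a nonempty countable set $L$ of labels. Write $\Delta(S)$ for the space of probability measures on $S$.

A **Borel process** is a standard Borel space $S$ with countable, possibly empty, sets $T_a(s)\subseteq\Delta(S)$, such that $\{(s,\mu):\mu\in T_a(s)\}$ is Borel for each $a\in L$. By the Lusin–Novikov theorem, this says that $\{s:T_a(s)\neq\emptyset\}$ is Borel and that on this set a sequence of Markov kernels enumerates $T_a(s)$. The measures themselves are arbitrary. Subprobabilities are covered by sending the missing mass to a new state marked by a new label.

These are the image-countable *nondeterministic labelled Markov processes* (NLMP) of [4] on standard Borel spaces whose transition relation is Borel. A general NLMP only requires $\{s:T_a(s)\cap\xi\ne\emptyset\}$ to be measurable for measurable $\xi\subseteq\Delta(S)$.

For a symmetric relation $R$, a set $Q$ is *$R$-invariant* if $x\in Q$ and $xRy$ imply $y\in Q$. A symmetric relation $R$ is a **bisimulation** if, whenever $sRt$ and $\mu\in T_a(s)$, some $\nu\in T_a(t)$ agrees with $\mu$ on all $R$-invariant Borel sets. No measurability of $R$ is assumed.

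**Bisimilarity** $\sim$ is the union of all bisimulations. It is called traditional bisimilarity in [4, 14] and state bisimilarity in later work. States of different processes are compared in the disjoint sum.

A state has *height* $0$ if it has no transitions. It has height at most $k+1$ if all its transitions are concentrated on states of height at most $k$. By induction, the states of any given finite height form a $\sim$-invariant Borel set.

### 1.2 Previous results

A countable modal logic characterizes bisimilarity when there is no internal nondeterminism. This is due to Larsen and Skou [11] in the discrete case, and to Desharnais, Edalat and Panangaden [5] on analytic spaces. D'Argenio, Sánchez Terraf and Wolovick [4] extended it to finite branching. They also introduced an infinitary modal logic $\mathscr L$ with measurable semantics, and proved that it characterizes the coarser relation of *event bisimilarity*. With uncountable branching the two bisimilarities can differ.

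Countable branching is the remaining case. Sánchez Terraf [14] constructed a Borel process on which bisimilarity is not Borel, so no *countable* logic with Borel semantics characterizes it. This leaves open whether $\mathscr L$, or another uncountable logic, does. For Dirac transitions $\mathscr L$ does [14].

The strongest later results I know are those of Moroni and Sánchez Terraf [12]. They prove that bisimilarity is analytic for uniformly enumerated processes with *finitely supported* measures. For Dirac transitions they prove that it is classifiable by countable structures, and Borel on states of bounded countable rank.

### 1.3 New results

Section 4 defines a logic $\mathsf{SL}$ that depends only on $L$. It has Larsen–Skou modalities indexed by scheduler variables, countable Boolean connectives, and the quantifier "for a generic scheduler".

**Theorem A (logical characterization).** *In every Borel process, the sets defined by sentences of $\mathsf{SL}$ are exactly the $\sim$-invariant Borel sets. Every state $s$ has a sentence $\chi_s$ such that a state $t$ of any Borel process satisfies $\chi_s$ if and only if $t\sim s$. In particular, two states are bisimilar if and only if they satisfy the same sentences.*

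By [14], uncountably many formulas are needed. It is also necessary to go beyond ordinary modal logic.

Call a logic **one-step** if its formulas are built by well-founded recursion, have Borel extensions, and satisfy the following condition. Each formula $\varphi$ has a countable family $(\varphi_i)_{i\in I}$ of immediate subformulas. If $v:S\to2^I$ records their truth values, then the truth of $\varphi$ at $s$ depends only on
$$v(s)\quad\text{and}\quad\big(\{v_*\mu:\mu\in T_a(s)\}\big)_{a\in L}.$$
The number of formulas and the form of this dependence are unrestricted. The logic $\mathscr L$ is one-step.

**Theorem B (failure of modal logic).** *There is a Borel process with one label and two non-bisimilar states of height $4$ that agree on every formula of every one-step logic. In particular, event bisimilarity differs from bisimilarity for an image-countable NLMP on a standard Borel space.*

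**Theorem C (complexity).**

1. *On every Borel process, $\sim$ is analytic and has Borel classes. It is Borel reducible to the orbit relation of a continuous Polish group action that depends only on $L$.*
2. *On states of height at most $2$, $\sim$ is Borel. There is a one-label Borel process of height $3$ on which $\sim$ is complete analytic under Borel reductions and is not classifiable by countable structures.*
3. *There is an image-countable NLMP on a standard Borel space whose bisimilarity is not analytic. Thus (1) needs the Borel hypothesis on the transition relation.*

The starting point is the following duality.

**Theorem D (equivalence couplings).** *Let $E$ be an analytic equivalence relation on a standard Borel space $X$, and let $\mu,\nu\in\Delta(X)$. Then*
$$\max_C|\mu(C)-\nu(C)|=\min_\pi\,(1-\pi(E)),$$
*where $C$ ranges over $E$-invariant Borel sets and $\pi$ over couplings of $\mu,\nu$. Both extrema are attained.*

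Jaffe [6] proved this for hypersmooth and for countable Borel equivalence relations, and conjectured it for all Borel equivalence relations. Related dualities appear in [13].

## 2. Standard tools

We use the following facts from [7]. All spaces are standard Borel, or Polish where topology is mentioned.

* **Separation** (14.7, 14.14). Let $E$ be an analytic equivalence relation. If $A,B$ are analytic and $E\cap(A\times B)=\emptyset$, then some $E$-invariant Borel set contains $A$ and misses $B$.
* **Blackwell's theorem** (14.16). The $\sigma$-algebra generated by countably many Borel sets contains every Borel set that is a union of its atoms.
* **Selection** (18.1). An analytic relation has a universally measurable selector on its domain.
* **Measure quantifiers** (29.26). If $M\subseteq Z\times X$ is analytic, so is $\{(z,\pi)\in Z\times\Delta(X):\pi(M_z)=1\}$.
* **Category quantifiers** (16.1, 8.41). If $M\subseteq Z\times X$ is Borel, then $\{z:M_z\text{ is comeager}\}$ is Borel. This set is comeager if and only if $M$ is (Kuratowski–Ulam).
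* **Ranks** (34.B). A coanalytic set $W\subseteq X$ has a map $\rho:W\to\omega_1$ such that, with $\rho=\infty$ off $W$, the relation $\rho(x')\ge\rho(x)$ is analytic on $X^2$.
* **Orbits** (15.14). Orbits of continuous Polish group actions are Borel.

Consider the measurable maps from a standard $\sigma$-finite measure space to a Polish space, modulo null sets. They form a Polish space under convergence in measure with respect to an equivalent finite measure.

This space has a **Borel evaluation**: a jointly Borel map $\mathrm{ev}$ such that $\mathrm{ev}(\sigma,\cdot)$ represents $\sigma$. To obtain it, fix a dense sequence of Borel maps and take the first one within distance $2^{-k}$ of $\sigma$. These maps converge almost everywhere as $k\to\infty$, and we take their limit.

## 3. Couplings and analyticity

A *subcoupling* of finite measures $\mu,\nu$ is a measure whose marginals are at most $\mu$ and $\nu$. The next lemma is a form of Kellerer's duality theorem [9]. We include a proof.

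**Lemma 1.** *Let $\mu,\nu$ be finite measures on $X$ and let $M\subseteq X^2$ be analytic. Either a nonzero subcoupling is concentrated on $M$, or $M\cap(A\times B)=\emptyset$ for some $\mu$-conull Borel set $A$ and $\nu$-conull Borel set $B$.*

*Proof.* We may take $X$ compact metric. For $N\subseteq X^2$ put
$$c(N)=\inf\Big\{\int f\,d\mu+\int g\,d\nu\;:\;f,g:X\to[0,1]\text{ Borel},\ f(x)+g(y)\ge1\text{ on }N\Big\}.$$
We check that this monotone set function is a capacity.

Suppose $N_n\uparrow N$. Choose pairs $(f_n,g_n)$ admissible for $N_n$, of cost at most $\sup_kc(N_k)+1/n$. By weak compactness in $L^2(\mu)\times L^2(\nu)$ and Mazur's lemma, there are convex combinations $(f_n',g_n')$ of the pairs of index at least $n$ that converge almost everywhere. The pair $(\limsup f_n',\limsup g_n')$ is admissible for $N$. Hence $c(N)=\sup_kc(N_k)$.

Next, an admissible pair for $N$ has lower semicontinuous majorants $f',g'$ of nearly the same cost. The open set $\{(x,y):f'(x)+g'(y)>1-\varepsilon\}$ contains $N$. Rescaling and truncating $f',g'$ shows that $c(N)$ is the infimum of $c$ over open supersets of $N$.

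Choquet's theorem [7, 30.13] now gives $c(M)=\sup\{c(N):N\subseteq M\text{ compact}\}$.

If $c(M)=0$, take admissible pairs $(f_n,g_n)$ with summable costs. Then $A=\{f_n\to0\}$ and $B=\{g_n\to0\}$ work.

Otherwise $c(N)>0$ for some compact $N\subseteq M$. For $h\in C(N)$, let $p(h)$ be the infimum of $\int f\,d\mu+\int g\,d\nu$ over bounded Borel $f,g\ge0$ with $f(x)+g(y)\ge h(x,y)$ on $N$. Then $p$ is sublinear and $p(1)=c(N)$. Hahn–Banach gives a linear $\ell\le p$ with $\ell(1)=c(N)$. Since $p(h)=0$ for $h\le0$, the functional $\ell$ is a nonzero positive measure on $N$. Testing against nonnegative continuous functions of one variable shows that it is a subcoupling. ∎

**Proof of Theorem D.** Every invariant $C$ and every coupling $\pi$ satisfy $|\mu(C)-\nu(C)|\le1-\pi(E)$. We find a pair with equality.

Successively choose subcouplings, concentrated on $E$, of the parts of $\mu,\nu$ not yet used. At each stage take at least half the supremum of the available masses. Let $\pi_0$ be their sum, and let $\mu',\nu'$ be the remainders, of common mass $r$. The chosen masses tend to $0$, so $\mu',\nu'$ have no nonzero subcoupling on $E$.

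Lemma 1 and separation give an invariant Borel set $C$ with $\mu'(C)=r$ and $\nu'(C)=0$. The two marginals of $\pi_0$ agree on $C$, so $\mu(C)-\nu(C)=r$. Put $\pi=\pi_0+r^{-1}\mu'\otimes\nu'$, or $\pi=\pi_0$ if $r=0$. This is a coupling with $1-\pi(E)\le r$. ∎

Now fix a Borel process. For analytic $M\subseteq S^2$, say that $\mu,\nu$ are *$M$-coupled* if some coupling $\pi$ has $\pi(M)=1$. Let $\Phi(M)$ consist of the pairs $(s,t)$ such that, for every $a$:

* for each $\mu\in T_a(s)$ there is $\nu\in T_a(t)$ such that $\mu,\nu$ are $M$-coupled;
* for each $\nu\in T_a(t)$ there is $\mu\in T_a(s)$ such that $\mu,\nu$ are $M$-coupled.

The operator $\Phi$ is monotone. If $M\subseteq Z\times S^2$ is analytic, then so is $\{(z,y):y\in\Phi(M_z)\}$. This follows from the fact on measure quantifiers, because the quantifiers over transitions are countable.

**Proposition 2.** *Bisimilarity is an analytic equivalence relation, and $\Phi(\sim)={\sim}$.*

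*Proof.* If $E$ is an analytic equivalence relation, Theorem D says that two measures are $E$-coupled exactly when they agree on the $E$-invariant Borel sets. Consequently $\Phi(E)$ is an analytic equivalence relation, and every bisimulation contained in $E$ is contained in $\Phi(E)$.

For $\alpha<\omega_1$ define $R_0=S^2$ and $R_{\alpha+1}=\Phi(R_\alpha)$, taking intersections at limits. These are decreasing analytic equivalence relations, and each contains every bisimulation. We show that their intersection is an analytic fixed point. We use the recursion argument for inductive definitions (see [2] and [7, 35.G]).

Let $V\subseteq2^{\mathbb N}\times(2^{\mathbb N}\times S^2)$ be universal for coanalytic subsets of $2^{\mathbb N}\times S^2$. Put $W=\{(p,y):(p,p,y)\in V\}$, and let $\rho$ be a rank on $W$. The sets
$$M_{p,y}=\{y':\rho(p,y')\ge\rho(p,y)\}$$
are the sections of an analytic set. Therefore $\{(p,y):y\notin\Phi(M_{p,y})\}$ is coanalytic, and equals $V_{p_0}$ for some $p_0$. Thus
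$$(p_0,y)\in W\iff y\notin\Phi(M_{p_0,y}).$$

Let $R=\{y:(p_0,y)\notin W\}$, an analytic set. For $y\in R$ we have $M_{p_0,y}=R$. Hence $R\subseteq\Phi(R)$, and so $R\subseteq R_\alpha$ for all $\alpha$.

Conversely, $\rho(p_0,y)=\alpha$ implies $y\notin R_{\alpha+1}$, by induction on $\alpha$. Indeed, the inductive hypothesis gives $R_\alpha\subseteq M_{p_0,y}$, while $y\notin\Phi(M_{p_0,y})$.

So $R=\bigcap_\alpha R_\alpha$, and monotonicity gives $\Phi(R)\subseteq R$. Thus $R$ is an analytic equivalence relation and a fixed point of $\Phi$. It is therefore a bisimulation, and it contains all the others. ∎

## 4. The logic

### 4.1 Histories and schedulers

Let $U=[0,1]^2$, with Lebesgue measure $\lambda$. Adjoin a point $\bot$ to $S$ to obtain $S_\bot$. A **presentation** of the process is a Borel map $f:S_\bot\times L\times\mathbb N\times U\to S_\bot$ with these properties:

* If $s=\bot$ or $T_a(s)=\emptyset$, then $f(s,a,n,u)=\bot$.
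* Otherwise $f(s,a,n,u)\in S$. The laws $\mu_{a,n}(s)$ of $f(s,a,n,\cdot)$, for $n\in\mathbb N$, list $T_a(s)$, each member infinitely often.
* The value $f(s,a,n,u)$ does not depend on the second coordinate of $u$.

Presentations exist: embed $S$ in $[0,1]$ and use the quantile functions of enumerating kernels. We will see that the meaning of sentences does not depend on the presentation.

The space of **histories** is $H=\bigsqcup_kH_k$, where $H_k=(L\times\mathbb N\times U)^k$. Give it the $\sigma$-finite measure $m$ built from counting measure and $\lambda$. The empty history $\epsilon$ has mass $1$. Define
$$s\cdot\epsilon=s,\qquad s\cdot\big(h^\frown(a,n,u)\big)=f(s\cdot h,a,n,u),\qquad Y_s=\{h:s\cdot h\neq\bot\}.$$

A **scheduler** is a Borel map $\sigma:H\times L\to\mathbb N$, taken modulo null sets. Given a history and a label, it selects a transition. The unused coordinates of $U$ supply it with randomness. Schedulers form a Polish space $\Sigma$ under convergence in measure. Neither $H$ nor $\Sigma$ depends on the process.

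### 4.2 Syntax and semantics

Let $x$ range over variables $x_0,x_1,\dots$, and let $q\in\mathbb Q\cap[0,1)$. The *modal formulas* $\theta$ and the *formulas* $\varphi$ of $\mathsf{SL}$ are
$$\theta::=\top\mid\neg\theta\mid\bigwedge_i\theta_i\mid\langle a,x\rangle_{>q}\,\theta,
\qquad\qquad
\varphi::=\theta\mid\neg\varphi\mid\bigwedge_i\varphi_i\mid\forall^*x\,\varphi .$$
Conjunctions are nonempty and countable, and every formula must have finitely many free variables. A *sentence* has none. A **test** is a modal formula built from $\top$, binary conjunction and the modalities. There are countably many tests.

Fix a state $s$ and an assignment $\bar\sigma=(\sigma_i)\in\Sigma^{\mathbb N}$. A modal formula defines a set $[\theta]=[\theta]_{s,\bar\sigma}\subseteq Y_s$ as follows. Put $[\top]=Y_s$, interpret the Boolean operations inside $Y_s$, and put
$$[\langle a,x_i\rangle_{>q}\theta]=\Big\{h:\lambda\{u:h^\frown(a,\sigma_i(h,a),u)\in[\theta]\}>q\Big\}.$$
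Thus $\langle a,x\rangle_{>q}\theta$ says that the $a$-transition selected by $x$ leads to $\theta$ with probability greater than $q$.

By Fubini's theorem, changing the representatives of the schedulers changes $[\theta]$ only by a null set. Since $\epsilon$ has positive mass, we can define
$$s,\bar\sigma\models\theta\iff\epsilon\in[\theta]_{s,\bar\sigma}.$$
The outer Boolean connectives have their usual meaning, and
$$s,\bar\sigma\models\forall^*x\,\varphi\iff\{\tau:s,\bar\sigma[x:=\tau]\models\varphi\}\text{ is comeager in }\Sigma.$$
Quantifiers over schedulers occur in probabilistic strategy logics and hyperlogics [1, 3]. Comeager sets are used to model fairness in [16].

**Lemma 3.** *For every formula $\varphi$, the set $\{(s,\bar\sigma):s,\bar\sigma\models\varphi\}$ is Borel.*

*Proof.* Choose representatives by a Borel evaluation. By induction and Fubini's theorem, the relation $h\in[\theta]_{s,\bar\sigma}$ is Borel in $(s,\bar\sigma,h)$. Countable Boolean operations and category quantifiers preserve Borel sets. ∎

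Let $D\subseteq\Sigma^{\mathbb N}$ be the set of sequences that are dense in $\Sigma$. It is a dense $G_\delta$. The next lemma uses the argument of [5] for processes without nondeterminism.

**Lemma 4.** *If $\bar\sigma,\bar\tau\in D$ and the pairs $(s,\bar\sigma)$ and $(t,\bar\tau)$ satisfy the same tests, then $s\sim t$.*

*Proof.* Every constant scheduler is an almost everywhere limit of terms of $\bar\sigma$. Hence $\{\sigma_i(h,a):i\in\mathbb N\}=\mathbb N$ for almost every $(h,a)$. Choose representatives for which this holds everywhere. Do the same for $\bar\tau$.

Let $X=Y_s\sqcup Y_t$. Define $p:X\to S$ by $p(h)=s\cdot h$ on the first summand and $p(h)=t\cdot h$ on the second. For $h\in Y_s$, let $k_{a,i}(h)$ be the law of $h^\frown(a,\sigma_i(h,a),u)$, restricted to $Y_s$. Define $k_{a,i}$ on $Y_t$ in the same way, using $\bar\tau$.

If $T_a(p(z))=\emptyset$, then all the measures $k_{a,i}(z)$ are zero. Otherwise they are probability measures, and
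$$T_a(p(z))=\{p_*k_{a,i}(z):i\in\mathbb N\}.\tag{1}$$

Each test defines a Borel subset of $X$. Write $z\equiv z'$ if $z,z'$ belong to the same test sets. In that case, by the semantics of the modalities, $k_{a,i}(z)$ and $k_{a,i}(z')$ agree on all test sets. These sets form a countable $\pi$-system containing $X$. By the $\pi$–$\lambda$ theorem and Blackwell's theorem, the two measures agree on all $\equiv$-invariant Borel sets.

Let $R=\{(p(z),p(z')):z\equiv z'\}$. If $Q$ is $R$-invariant, then $p^{-1}Q$ is $\equiv$-invariant. By (1), $R$ is a bisimulation. The two empty histories are $\equiv$-equivalent, so $sRt$. ∎

## 5. Bisimilarity as an orbit relation

For discrete systems, bisimilarity is isomorphism of $\omega$-expansions, as used in [14]. We prove a measure-theoretic counterpart.

Let $K=H\times L\times\mathbb N$, so that $H\setminus\{\epsilon\}=K\times U$. Extend $m$ to $\Omega=H\sqcup K$, using counting measure on $L\times\mathbb N$. Define the parent map $P:\Omega\to\Omega$ by
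$$P(\epsilon)=\epsilon,\qquad P(h,a,n)=h,\qquad P(c,u)=c\quad(c\in K).$$
Preimages of null sets under $P$ are null.

Let $\mathcal M$ be the Polish space of Borel subsets of $\Omega$ modulo null sets. The Polish group $\operatorname{Aut}(\Omega,m)$ of measure-preserving automorphisms acts continuously on $\mathcal M$. Let $G$ consist of the automorphisms that commute with $P$ almost everywhere and preserve each $H_k$ and each $H\times\{a\}\times\mathbb N$.

Commutation means that $gP^{-1}B=P^{-1}gB$ for all $B\in\mathcal M$, and $P^{-1}$ is continuous on $\mathcal M$. So $G$ is a closed subgroup, and hence is Polish.

**Lemma 5.** *Each $g\in G$ induces a homeomorphism $\sigma\mapsto g\sigma$ of $\Sigma$. If $gY_s=Y_t$ in $\mathcal M$, then for all $\varphi$ and $\bar\sigma$,*
$$s,\bar\sigma\models\varphi\iff t,g\bar\sigma\models\varphi.$$

*Proof.* A subset of $K$ is null exactly when its projection to $H$ is null. So, for almost every $h$ and every $a$, the map $g$ sends $\{h\}\times\{a\}\times\mathbb N$ bijectively onto $\{gh\}\times\{a\}\times\mathbb N$. Define $g\sigma$ by
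$$g\big(h,a,\sigma(h,a)\big)=\big(gh,a,(g\sigma)(gh,a)\big).$$
The set where $g\sigma\ne g\tau$ is the image under $g\times\mathrm{id}_L$ of the set where $\sigma\neq\tau$. Thus $\sigma\mapsto g\sigma$ is continuous. Its inverse is induced by $g^{-1}$.

For Borel $B\subseteq H$ and $c\in K$, put $w_B(c)=\lambda\{u:(c,u)\in B\}$. For $C\subseteq K$ of finite measure,
$$\int_Cw_B\,dm=m(B\cap P^{-1}C)=m(gB\cap P^{-1}gC)=\int_Cw_{gB}\circ g\,dm.$$
Hence $w_B=w_{gB}\circ g$ almost everywhere.

Induction on modal formulas now gives $g[\theta]_{s,\bar\sigma}=[\theta]_{t,g\bar\sigma}$ in $\mathcal M$. Since $g$ fixes $\epsilon$, the claim holds for modal formulas. It extends to all formulas because homeomorphisms preserve comeager sets. ∎

Extend $\sim$ to $S_\bot$ by making $\{\bot\}$ a class. A **matching** of $y,z\in S_\bot$ is a family of permutations $p_a$ of $\mathbb N$ and automorphisms $\gamma_{a,n}\in\operatorname{Aut}(U,\lambda)$ such that, for all $a$ and $n$,
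$$f(y,a,n,u)\sim f\big(z,a,p_a(n),\gamma_{a,n}(u)\big)\quad\text{for almost every }u.$$

**Lemma 6.** *If $y\sim z$, then $y,z$ have a matching.*

*Proof.* Fix $a$. If $y=\bot$ or $T_a(y)=\emptyset$, the same holds for $z$, and identity maps work.

Otherwise, by Proposition 2, the sequences $(\mu_{a,n}(y))_n$ and $(\mu_{a,n}(z))_n$ meet the same classes of the equivalence relation "being $\sim$-coupled". Each sequence meets each such class infinitely often. So there is a permutation $p_a$ such that $\mu_{a,n}(y)$ and $\mu_{a,p_a(n)}(z)$ are $\sim$-coupled for every $n$.

Fix $n$, and let $\pi$ be such a coupling. Regard $f(y,a,n,\cdot)$ and $f(z,a,p_a(n),\cdot)$ as maps $F,F':[0,1]\to S$ of the first coordinate. Disintegrate Lebesgue measure over $F$ and $F'$ as $(\ell_b)_{b\in S}$ and $(\ell'_b)_{b\in S}$, and put
$$\kappa=\int\ell_b\otimes\ell'_{b'}\,d\pi(b,b').$$
This measure has uniform marginals, and $F(v)\sim F'(v')$ for $\kappa$-almost every $(v,v')$.

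Give $[0,1]^3$ the measure $\kappa\otimes\mathrm{Leb}$, with coordinates $(v,v',w)$. Fix a Borel isomorphism $\zeta:[0,1]^2\to[0,1]$. Given $v$, the variable $\zeta(v',w)$ has an atomless conditional law, because $w$ is independent and uniform. Let $\Psi_v$ be its conditional distribution function. Then
$$J(v,v',w)=\big(v,\Psi_v(\zeta(v',w))\big)$$
is an isomorphism modulo null sets onto $(U,\lambda)$. Its inverse is given by conditional quantiles.

Symmetrically, there is such an isomorphism $J'$ with first coordinate $v'$. Take $\gamma_{a,n}=J'\circ J^{-1}$. ∎

**Proposition 7.** *$s\sim t$ if and only if $gY_s=Y_t$ for some $g\in G$.*

*Proof.* If $gY_s=Y_t$, choose $\bar\sigma\in D$. Then $g\bar\sigma\in D$, and Lemmas 5 and 4 give $s\sim t$.

Conversely, suppose $s\sim t$. The families $(p_a,\gamma_{a,n})$ form a Polish space. The relation of being a matching of $y,z$ is analytic, by Proposition 2, Borel evaluation and the fact on measure quantifiers. By Lemma 6 and selection, matchings of bisimilar pairs can be chosen in a universally measurable way.

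We define $g$ level by level, starting with $g\epsilon=\epsilon$. Suppose $g$ is a measure-preserving automorphism of $H_k$ with $s\cdot h\sim t\cdot gh$ almost everywhere. Select a matching $(p^h_a,\gamma^h_{a,n})$ of this pair. After a change on a null set, it is a Borel function of $h$. Using a Borel evaluation, put
$$g(h,a,n)=\big(gh,a,p^h_a(n)\big),\qquad
g\big(h^\frown(a,n,u)\big)=(gh)^\frown\big(a,p^h_a(n),\gamma^h_{a,n}(u)\big).$$
These maps preserve measure by Fubini's theorem. Inverting the permutations and automorphisms gives their inverses modulo null sets. The matching condition gives $s\cdot h'\sim t\cdot gh'$ for almost every $h'\in H_{k+1}$.

The resulting $g$ belongs to $G$. Since $\bot$ is related only to itself, $gY_s=Y_t$. ∎

**Proof of Theorem C(1).** The map $s\mapsto Y_s\in\mathcal M$ is Borel by Fubini's theorem. By Proposition 7 it reduces $\sim$ to the orbit relation of $G$. Orbits are Borel, so bisimilarity classes are Borel. Analyticity is Proposition 2. ∎

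Presentations of two processes combine into a presentation of their sum. So Lemma 5 and Proposition 7 apply across processes. In particular, bisimilarity is transitive across processes, and bisimilar states satisfy the same sentences. Applying this to two copies of one process shows that the meaning of a sentence is independent of the presentation.

## 6. Proof of Theorem A

We adapt Vaught's proof of the López-Escobar theorem [17]. Enumerate the tests as $\theta_0,\theta_1,\dots$. Define the Borel map $\Theta:S\times\Sigma^{\mathbb N}\to2^{\mathbb N}$ by
$$\Theta(s,\bar\sigma)_j=1\iff s,\bar\sigma\models\theta_j.$$

**Lemma 8.** *For every Borel $C\subseteq2^{\mathbb N}$ and every $n$ there is a formula $\varphi_{C,n}(x_0,\dots,x_{n-1})$ that holds of $s,\sigma_0,\dots,\sigma_{n-1}$ exactly when*
$$\{(\sigma_n,\sigma_{n+1},\dots):\Theta(s,\bar\sigma)\in C\}\text{ is comeager.}$$

*Proof.* Consider the family of Borel sets $C$ for which such formulas exist for all $n$.

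It contains each set $\{z:z_j=1\}$. Indeed, choose $k\ge n$ such that the variables of $\theta_j$ are among $x_0,\dots,x_{k-1}$. By Kuratowski–Ulam, the formula $\forall^*x_n\cdots\forall^*x_{k-1}\,\theta_j$ works.

It is closed under countable intersections, by taking conjunctions.

For complements, we use the following fact. A Borel set $M\subseteq\Sigma^{\mathbb N}$ is meager if and only if, for every $l\geq 0$, the set
$$N_l=\{\bar\tau\in\Sigma^l:M_{\bar\tau}\text{ is comeager}\}$$
is meager. The forward direction follows from Kuratowski–Ulam. If $M$ is nonmeager, it is comeager in some nonempty open set $O\times\Sigma^{\mathbb N}$ with $O\subseteq\Sigma^l$. Then $N_l$ is comeager in $O$, which proves the converse.

We can therefore take
$$\varphi_{2^{\mathbb N}\setminus C,\,n}=\bigwedge_{k\ge n}\forall^*x_n\cdots\forall^*x_{k-1}\,\neg\varphi_{C,k}.$$
So the family contains all Borel sets. ∎

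**Definable sets.** Sentences define Borel sets by Lemma 3, and these sets are invariant by Section 5.

Conversely, let $A\subseteq S$ be invariant and Borel. By Lemma 4, the analytic sets $\Theta(A\times D)$ and $\Theta((S\setminus A)\times D)$ are disjoint. Choose a Borel set $C$ containing the first and missing the second. Since $D$ is comeager, the sentence $\varphi_{C,0}$ defines $A$.

**Characteristic sentences.** Classes are Borel, so each class is definable within its own process. To obtain one sentence that works in all processes, we use the usual final coalgebra construction.

Let $\mathcal F(X)=(\{*\}\sqcup\Delta(X)^{\mathbb N})^L$, acting on Borel maps by pushforward. Let $Z$ be the inverse limit of
$$1\leftarrow\mathcal F(1)\leftarrow\mathcal F^2(1)\leftarrow\cdots.$$
This is a standard Borel space, and Kolmogorov's extension theorem identifies $Z$ with $\mathcal F(Z)$. Make $Z$ a Borel process by letting $T_a(z)$ be the range of the $a$-component of $z$, or $\emptyset$ if that component is $*$.

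An enumeration of the transitions of any Borel process $S$ is a Borel map $c:S\to\mathcal F(S)$. The maps $j_0:S\to1$ and $j_{k+1}=\mathcal F(j_k)\circ c$ combine into a Borel map $j:S\to Z$ with
$$T_a(j(s))=\{j_*\mu:\mu\in T_a(s)\}.$$
The symmetrized graph of $j$ is a bisimulation on $S\sqcup Z$, so $s\sim j(s)$.

Let $\chi_s$ define the class of $j(s)$ in $Z$. If $t$ is a state of any Borel process, with corresponding map $j'$, then
$$t\models\chi_s\iff j'(t)\models\chi_s\iff j'(t)\sim j(s)\iff t\sim s.$$
This proves Theorem A. ∎

## 7. Proof of Theorem B

The example exploits the fact that hitting events can miss the structure of a dense random countable set, a phenomenon studied by Kendall [10] and Tsirelson [15].

We use one label and omit it. Take states $d_0,d_1$ with $T(d_0)=\emptyset$ and $T(d_1)=\{\delta_{d_0}\}$. For $r\in(0,1]$ put
$$\nu_r=r\delta_{d_1}+(1-r)\delta_{d_0}.$$
Identify $(0,1]$ with the circle $\mathbb R/\mathbb Z$. For points $x,y$ of the circle, add states $c_x$ and $b_{x,y}$ with
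$$T(c_x)=\{\nu_r:r\in x+\mathbb Q\},\qquad T(b_{x,y})=\{\delta_{c_x},\delta_{c_y}\}.$$
Let $X,Y$ be independent uniform points of the circle. Add states $s,t$ with
$$T(s)=\{\text{law of }b_{X,X}\},\qquad T(t)=\{\text{law of }b_{X,Y}\}.$$
This is a Borel process. The states $d_0,d_1,c_x,b_{x,y}$ have heights $0,1,2,3$, and $s,t$ have height $4$.

**The states $s,t$ are not bisimilar.** The set $\{d_1\}$ is invariant, so $c_x\sim c_y$ exactly when $x-y\in\mathbb Q$. Thus each set $\{c_z:z\in x+\mathbb Q\}$ is invariant and Borel.

The Borel set $Q=\{b_{x,y}:x-y\in\mathbb Q\}$ consists of the states of height $3$ whose transitions are all concentrated on a single such set. Hence $Q$ is invariant. The transition of $s$ gives $Q$ probability $1$, and that of $t$ gives it probability $0$.

**No one-step logic separates them.** We prove three statements by induction on $\varphi$.

1. The truth value of $\varphi$ at $c_x$ depends only on $x+\mathbb Q$.
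2. There is a conull Borel set $N_\varphi$ such that $\varphi$ has constant truth value on $\{b_{x,y}:x,y\in N_\varphi\}$.
3. The states $s,t$ agree on $\varphi$.

Let $v$ record the truth values of the immediate subformulas $\varphi_i$.

If $x-y\in\mathbb Q$, then $T(c_x)=T(c_y)$, and $v(c_x)=v(c_y)$ by induction. This proves (1).

A Borel set invariant under rational rotations is null or conull. There are countably many $\varphi_i$, so $v(c_x)$ is constant on a conull Borel set. Let $N_\varphi$ be the intersection of this set with all the $N_{\varphi_i}$. For $x,y\in N_\varphi$, both $v(b_{x,y})$ and $\{\delta_{v(c_x)},\delta_{v(c_y)}\}$ are constant. This proves (2).

Both $(X,X)$ and $(X,Y)$ lie in $N_\varphi^2$ almost surely. So $v$ pushes the transitions of $s$ and $t$ forward to the same Dirac measure. Also $v(s)=v(t)$ by induction. This proves (3).

Finally, $\mathscr L$ is one-step and characterizes event bisimilarity [4]. Hence $s$ and $t$ are event bisimilar. ∎

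## 8. Proof of Theorem C(2) and C(3)

### 8.1 Height two

Let $o(s)\in2^L$ be the set of labels enabled at $s$. States of height at most $1$ are bisimilar exactly when they have the same value of $o$. By Blackwell's theorem, states of height at most $2$ are therefore bisimilar exactly when they have the same sets $\{o_*\mu:\mu\in T_a(s)\}$ for all $a$. These countable sets have Borel enumerations, so the condition is Borel.

### 8.2 Height three

Keep $d_0,d_1$ and $\nu_r$ from Section 7. Add a state for each $z\in(0,1]^{\mathbb N}$, with $T(z)=\{\nu_{z_n}:n\in\mathbb N\}$. Add a state $\hat\mu$ for each $\mu\in\Delta((0,1]^{\mathbb N})$, with $T(\hat\mu)=\{\mu\}$.

Two sequences are bisimilar exactly when they have the same range. By Proposition 2,
$$\hat\mu\sim\hat\mu'\iff\mu,\mu'\text{ have a coupling under which the ranges are almost surely equal.}\tag{2}$$

**Analytic completeness.** Consider the nonempty compact sets $F\subseteq2^{\mathbb N}$. Those containing a sequence with infinitely many ones form a complete analytic set (Hurewicz; see [7, 27.B]). We reduce this set to (2).

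Let $\mathcal T_F$ be the tree of initial segments of members of $F$. Take independent fair bits $\varepsilon_w$ for $w\in2^{<\mathbb N}$. For $i=0,1$, define a random map $\xi^i:2^{<\mathbb N}\to\mathbb Z/2$ as follows.

* Its value is $i$ at the root and $0$ outside $\mathcal T_F$.
* If $w\in\mathcal T_F$ has one child in $\mathcal T_F$, that child receives the value $\xi^i(w)$.
* If it has two, then $\xi^i(w0)=\varepsilon_w$ and $\xi^i(w1)=\xi^i(w)+\varepsilon_w$.

In all cases $\xi^i(w)=\xi^i(w0)+\xi^i(w1)$.

Let $W_k$ be the set of words with exactly $k$ ones. Write $\xi\approx\xi'$ if the two maps differ at only finitely many words of each $W_k$. Fix a Borel injection $\iota:\bigsqcup_k(\mathbb Z/2)^{W_k}\to(0,1]$. Let $z(\xi)$ list, in a fixed order, the $\iota$-images of all finite modifications of all restrictions $\xi|_{W_k}$. Then $z(\xi)$ and $z(\xi')$ have the same range exactly when $\xi\approx\xi'$.

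Let $\mu_F^i$ be the law of $z(\xi^i)$. It is a Borel function of $F$.

Suppose $b\in F$ has infinitely many ones, and let $1_b$ be the indicator of its initial segments. Then $\xi^0+1_b\approx\xi^0$. Moreover, $\xi^0+1_b$ is the map $\xi^1$ computed after flipping each bit $\varepsilon_w$ for which $w0$ is an initial segment of $b$. So it has the law of $\xi^1$. By (2), $\hat\mu^0_F\sim\hat\mu^1_F$.

Conversely, suppose $\hat\mu^0_F\sim\hat\mu^1_F$. By (2), some realization of $\xi^0$ is $\approx$-equivalent to some realization of $\xi^1$. Their sum $\eta$ is $1$ at the root, vanishes off $\mathcal T_F$, and satisfies $\eta(w)=\eta(w0)+\eta(w1)$. Following the value $1$ from the root gives a branch $b\in F$. Only finitely many initial segments of $b$ lie in each $W_k$, so $b$ has infinitely many ones.

**No classification by countable structures.** Kechris and Sofronidis [8] proved that mutual absolute continuity of probability measures on an uncountable standard Borel space is not Borel reducible to isomorphism of countable structures. We show that $\mu\mapsto\mu^{\otimes\mathbb N}$ reduces this relation on $(0,1]$ to (2). For this use of random samples, compare [15].

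If $\mu(B)=0<\mu'(B)$, then an infinite $\mu$-sample almost surely misses $B$, while an infinite $\mu'$-sample almost surely meets it. So no coupling as in (2) exists.

Suppose instead that $\mu'$ has a density $h$ with respect to $\mu$, with $0<h<\infty$. Take a Poisson process on $(0,1]\times(0,\infty)$ of intensity $\mu\otimes\mathrm{Leb}$. Its first coordinates, listed by increasing second coordinate, have law $\mu^{\otimes\mathbb N}$. The map $(x,r)\mapsto(x,r/h(x))$ produces a Poisson process of intensity $\mu'\otimes\mathrm{Leb}$ with the same set of first coordinates. This is the required coupling, and Theorem C(2) follows. ∎

### 8.3 The Borel hypothesis

Partition a standard Borel space $X$ into nonempty Borel sets $X_\alpha$, for $\alpha<\omega_1$. For example, classify the linear orders on $\mathbb N$ by the order type of their maximal well-ordered initial segment.

There is a non-analytic set $A$ meeting each $X_\alpha$ in at most one point. Indeed, a transversal is uncountable. If it is analytic, it contains a Cantor set, and hence a non-analytic subset.

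For $x\in X_\alpha$ put
$$\rho(x,0)=\alpha,\qquad
\rho(x,1)=\begin{cases}\alpha&x\in A,\\ \alpha+1&x\notin A.\end{cases}$$
Each level set of $\rho$ is Borel, so $\{\rho\ge\beta\}$ is Borel for every $\beta<\omega_1$. Choose distinct $r_\beta\in(0,1]$ for $\beta<\omega_1$. Add to $d_0,d_1$ the states $(x,i)\in X\times\{0,1\}$, with the countable transition sets
$$T(x,i)=\{\nu_{r_\beta}:\beta\le\rho(x,i)\}.$$

For any set $\xi$ of measures, the set $\{(x,i):T(x,i)\cap\xi\ne\emptyset\}$ is empty or has the form $\{\rho\ge\beta\}$. So this is an image-countable NLMP. But $(x,0)\sim(x,1)$ exactly when $x\in A$. Hence its bisimilarity is not analytic, which proves Theorem C(3). ∎
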